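\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tl}{\tilde\ell}
\newcommand{\tM}{\tilde M}
\newcommand{\ip}[1]{\langle p,#1\rangle}
\DeclareMathOperator{\sep}{sep}

\begin{document}
\title{The Minimum Perfect Matching\\ in Regular Graphs and Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On complete and complete bipartite graphs with i.i.d.\ edge costs of pseudo-dimension $q$, the rescaled minimum cost of a perfect matching is known to converge. We show that the same limit holds for all $d$-regular bipartite graphs with $d\to\infty$ if and only if $q>1/2$ and the costs have finite mean. The same is true for all $d$-regular graphs whose odd cuts have at least $d$ edges. This proves a conjecture of Frieze and Johansson. For arbitrary costs of pseudo-dimension $q$, a degree of $n^{\max(1/2,1-q)+o(1)}$ suffices, and this exponent is optimal. We also settle Larsson's graphon conjecture: it is false as stated, but it holds, for every graphon, when the graphs have linearly many disjoint perfect matchings.
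\end{abstract}
\noindent\textbf{\textit{Keywords---}} {\small matching, mean field, pseudo-dimension, regular graph, graphon, duality}

\section{Introduction}

Give the edges of a graph $G$ independent costs with law $\nu$, and let $M(G[\nu])$ be the least total cost of a perfect matching. The classical case is the random assignment problem, where $G=K_{d,d}$ and the costs are exponential or uniform. Walkup \cite{walkup} and Karp \cite{karp} showed that the expected optimum is bounded. M\'ezard and Parisi \cite{MP} predicted the limit $\pi^2/6$, and Aldous \cite{aldous} proved it. An exact formula for exponential costs was established in \cite{LW,NPS}, and Mordant \cite{mordant} recently obtained a central limit theorem for uniform costs.

A law $\nu$ on $[0,\infty)$ has \emph{pseudo-dimension} $q>0$ if $\nu([0,x])/x^q$ tends to some $c\in(0,\infty)$ as $x\to0$. Let $G$ be complete bipartite with equal sides, or complete of even order, with $n$ vertices and degree $d$. W\"astlund \cite{wastlund} for $q\ge1$, and Larsson \cite{larsson} for $0<q<1$, proved that there is a constant $\beta(q)$ such that\footnote{The factor $c^{-1/q}$ is printed as $c^{1/q}$ in \cite{larsson}. The sign is forced by scaling.}
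\begin{equation}\label{law}
\frac{M(G[\nu])}{n\,(cd)^{-1/q}}\longrightarrow\frac{\beta(q)}2\qquad\text{in probability.}
\end{equation}
In particular $\beta(1)=\pi^2/6$.

Two conjectures assert that the choice of graph hardly matters. Larsson \cite[Conjecture 2]{larsson} conjectured a limit law for every graph sequence converging to a graphon of constant positive degree. Frieze and Johansson \cite[Conjecture 1]{FJ} conjectured that, for exponential costs, \eqref{law} holds in expectation for every $d$-regular bipartite graph as $d\to\infty$. They proved the analogue for binomial random graphs with average degree much larger than $\log^2n$. Frieze \cite{frieze} proved it for dense pseudo-random regular bipartite graphs to which random edges are added.\footnote{A remark in \cite[Section 1.3]{frieze} states that the conjecture of \cite{FJ} is false, and restricts it to graphs of growing connectivity. The graph offered there, a ring of copies of $K_{d,d}$ minus an edge, is not a counterexample: each copy has a perfect matching of its own, of expected cost $\pi^2/6+o(1)$.}

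A regular graph need not have a perfect matching, so some hypothesis is required. A \emph{$d$-graph} is a simple $d$-regular graph in which at least $d$ edges leave every vertex set of odd size. Every regular bipartite graph is a $d$-graph. So is every $(d-1)$-edge-connected $d$-regular graph of even order, and hence every connected vertex-transitive graph of even order. Our main theorem needs no expansion.

\begin{thm}\label{main}
Let $\nu$ have pseudo-dimension $q>0$, and let $G$ run through a sequence of $d$-graphs with $d\to\infty$. Then \eqref{law} holds in each of the following cases.
\begin{compactenum}[(i)]
\item $\nu$ has finite mean and $q>1/2$.
\item $\nu$ has finite mean, $q\le1/2$, and $G$ is bipartite with edge-connectivity at least $d^\alpha$, for a fixed $\alpha>(1-2q)/(1-q)$.
\item $d/(n^\gamma\log^2n)\to\infty$, where $\gamma=\max(1/2,1-q)$.
\end{compactenum}
In each case, if $\nu$ has finite mean then the convergence also holds in $L^1$.
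\end{thm}

Case (iii) contains the theorems of W\"astlund and Larsson, and case (i) contains the Frieze--Johansson conjecture. Cases (i) and (ii) cover the hypercube for every $q>0$. For dense graphs we can also drop regularity.

\begin{thm}\label{graphon}
Let $G_n$ be graphs on $n$ vertices, $n$ even, converging to a graphon $W$. Suppose that, for a fixed $a>0$, each $G_n$ has a random perfect matching that contains every given edge with probability at most $1/(an)$. Then for every $\nu$ of pseudo-dimension $q>0$,
\[
\frac{M(G_n[\nu])}{n\,(cn)^{-1/q}}\longrightarrow\frac{\beta(q,W)}2\qquad\text{in probability,}
\]
where $\beta(q,W)<\infty$ depends only on $q$ and $W$. If $\int_0^1W(x,y)\,dy=\delta>0$ for almost all $x$, then $\beta(q,W)=\delta^{-1/q}\beta(q)$.
\end{thm}

The hypothesis holds if $G_n$ has $an$ edge-disjoint perfect matchings. By Dirac's theorem, this is so if the minimum degree is at least $(1/2+a)n$.

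The next theorem shows that the hypotheses above are needed. We say that \eqref{law} \emph{fails} if its left side exceeds $\beta(q)/2+\eps$ with probability tending to $1$, for some $\eps>0$.

\begin{thm}\label{sharp}
Let $\nu$ have pseudo-dimension $q>0$. In (a)--(c), $d\to\infty$.
\begin{compactenum}[(a)]
\item If $q\le1/2$, then \eqref{law} fails for some regular bipartite graphs with $d\asymp(n/\log n)^{1-q}$ and edge-connectivity $\Omega(d^{(1-2q)/(1-q)})$.
\item If $q\le1/2$, then \eqref{law} fails for some $d$-edge-connected $d$-graphs.
\item If $\nu$ has infinite mean, then \eqref{law} fails for some regular bipartite graphs. If $\nu((x,\infty))\ge1/\log x$ for large $x$, one can take $n\asymp d^2\log^3d$.
\item For any integers $1\le r=o(n)$, there are graphs $G_n$ with $r$ edge-disjoint perfect matchings that converge to the graphon $W\equiv1$ and satisfy $M(G_n[\nu])/n^{1-1/q}\to\infty$ in probability.
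\end{compactenum}
\end{thm}

Thus \emph{\eqref{law} holds for all $d$-graphs of growing degree if and only if $q>1/2$ and $\nu$ has finite mean}. The exponents in (ii) and (iii) are optimal, and (ii) does not extend to non-bipartite graphs. Part (d) disproves Larsson's conjecture as stated. We do not determine the lower-order factors in the thresholds of (ii) and (iii).

\section{Notation and definitions}

We treat Theorem \ref{main} (the \emph{regular case}) and Theorem \ref{graphon} (the \emph{dense case}) together. In the dense case put $d=an$. Limits are taken along the sequence of graphs $G=(V,E)$, and $d$ is assumed large. The letter $C$ denotes constants that depend only on $\nu$, $\alpha$ and $a$. We abbreviate `with probability $1-o(1)$' to whp.

Let $\partial S$ be the set of edges leaving $S\subseteq V$. For $p:E\to[0,1]$, write $p(A)=\sum_{e\in A}p_e$ and $\ip f=\sum_ep_ef(e)$. By Edmonds' theorem \cite{edmonds}, $p$ is the vector of edge probabilities of a random perfect matching if and only if
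\[
p(\partial v)=1\ \text{ for all }v\in V,\qquad p(\partial S)\ge1\ \text{ whenever $|S|$ is odd.}
\]
We fix such a vector with $p_e\le1/d$ for all $e$, taking $p\equiv1/d$ in the regular case. Then $p(E)=n/2$, $n>d$ and $|E|=O(nd)$. Since $G$ is simple,
\begin{equation}\label{smallsets}
p(\partial S)\ge|S|\,(1-|S|/d)\ge|S|/2\qquad\text{whenever }|S|\le d/2.
\end{equation}

Multiply all costs by $(cd)^{1/q}$. Denote the new costs by $\ell_e$ and the new optimum by $M$, so that $d\,\Pr(\ell_e\le t)\to t^q$ for each $t$. For a matching $H$, let $\ell(H)$ be its cost and $U(H)$ the set of vertices it leaves uncovered.

Let $G_\lambda$ be the weighted subgraph of edges with $\ell_e\le\lambda$. A random rooted weighted tree is the \emph{$\lambda$-local limit} of $G$ if, for all integers $r$ and $R$, the $r$-ball around a uniform vertex of $G_\lambda$ converges in law to the $r$-ball of the tree, once costs are rounded up to multiples of $\lambda/R$. Let $\mathcal T^q_\lambda$ be the Galton--Watson tree with offspring law $\mathrm{Poi}(\lambda^q)$ and independent edge costs with distribution function $(t/\lambda)^q$ on $[0,\lambda]$.

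\section{Proof strategy}

\subsection{The relaxed problem}

Following \cite{wastlund}, allow a vertex to stay unmatched at the price $\lambda/2$:
\[
c_\lambda(H)=\ell(H)+\tfrac\lambda2|U(H)|,\qquad M_\lambda=\min_Hc_\lambda(H).
\]
Then $M_\lambda$ depends only on $G_\lambda$, is non-decreasing in $\lambda$, and is at most $M$. We need its limit, and also a nearly optimal matching that is spread evenly over the edges.

\begin{prop}\label{relaxed}
Fix $\lambda\ge1$.
\begin{compactenum}[(a)]
\item $G$ has a $\lambda$-local limit, and $M_\lambda/n$ converges in probability to a constant $b_\lambda$ determined by $\lambda$ and that limit. For any $d$-regular graphs with $d\to\infty$, the local limit is $\mathcal T^q_\lambda$. In the dense case it is the branching process with kernel $\lambda^qW/a$, with independent edge costs as in $\mathcal T^q_\lambda$.
\item In the regular case there is a random matching $H\subseteq G_\lambda$ such that $\ell(H)\le(b_\lambda+1/\lambda)n$ whp and, uniformly over fixed $A\subseteq E$,
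\[
\Pr\Big(\big||H\cap A|-p(A)\big|>(2b_\lambda+1)\,n/\lambda\Big)\le e^{-\Omega(n)}.
\]
\end{compactenum}
\end{prop}

The proof uses standard local methods and is deferred to Section \ref{deferred}. Put $b=\lim_{\lambda\to\infty}b_\lambda$. The difficulty is to show that $M\le(b+o(1))n$. In \cite{wastlund,larsson} this is done by completing a nearly perfect matching along short alternating paths, which exist because the graph is an expander. Our graphs may have no such paths, so we work with the dual linear program instead.

\subsection{The dual problem}

We first remove large costs. If $\nu$ has finite mean, let $\ell'_e=\ell_e$ when $\ell_e\le d^{1/q}$, and $\ell'_e=\E[\ell_e\mid\ell_e>d^{1/q}]$ otherwise. If the mean is infinite, let $\ell'_e=\ell_e$. Put $\tl_e=\min(\ell'_e,\omega n)$, where $\omega\le\log d$ tends to infinity slowly. Let $M'$ and $\tM$ be the corresponding optima. For fixed $\lambda$, these changes do not affect $G_\lambda$. For some constant $c_0\in(0,1]$,
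\begin{equation}\label{lower}
\Pr(\tl_e\le t)\ge c_0\min(t^q/d,1)\qquad(t\ge1).
\end{equation}
The costs $\tl_e$ are at most $\Lambda$, where $\Lambda=\min(\omega n,Cd^{1/q})$ if $\nu$ has finite mean and $\Lambda=\omega n$ otherwise. Put $\Lambda_0=\min(\Lambda,d^{2-\alpha})$ in case (ii), and $\Lambda_0=\Lambda$ in all other cases. If $\omega$ grows slowly enough, the hypotheses of our theorems give
\begin{equation}\label{range}
\log\Lambda=O(\log d),\qquad\big(\Lambda_0^{1-q}+\Lambda_0/d\big)\log^2d=o(d).
\end{equation}
Indeed, in case (i) we have $1/q-1<1$, and in case (ii) we have $(2-\alpha)(1-q)<1$ and $\alpha>0$. In the other cases use $\Lambda\le\omega n$.

A family of sets is \emph{laminar} if any two members are disjoint or nested. By duality for the perfect matching polytope \cite[Chapters 25--26]{schrijver}, there are reals $y_v$, a laminar family $\cL$ of odd sets of size at least $3$, and weights $z_S>0$ for $S\in\cL$, such that
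\[
w_{uv}:=y_u+y_v+\sep(u,v)\le\tl_{uv}\quad(uv\in E),\qquad\sum_vy_v+\sum_{S\in\cL}z_S=\tM.
\]
Here $\sep(u,v)$ is the sum of $z_S$ over the sets $S\in\cL$ that separate $u$ from $v$. It is a pseudometric on $V$. Fix any such solution, with $\cL=\emptyset$ if $G$ is bipartite. Averaging over $p$, as in the bounds of Karp \cite{karp} and of Dyer, Frieze and McDiarmid \cite{DFM}, gives
\[
\ip w=\tM+\sum_Sz_S\big(p(\partial S)-1\big).
\]
Both terms on the right are non-negative. With $N:=\max(n,\ip{w_+})$, it follows that
\begin{equation}\label{apriori}
\tM\le N,\qquad\ip{|w|}\le2N,\qquad\sum_Sz_S\big(p(\partial S)-1\big)\le N.
\end{equation}
The central estimate says that $w_+$ is uniformly integrable.

\begin{prop}\label{UI}
With probability $1-O(d^{-1-1/q})$, we have $N\le Cn$ and, uniformly in $T\ge1$,
\[
\ip{(w-T)_+}\le\big(CT^{-q/2}+o(1)\big)n.
\]
\end{prop}

The idea is as follows. The set $\{w>T\}$ contains no edge of cost at most $T$. On the other hand, by \eqref{apriori}, $w$ can be described up to an error $O(T)$ by about $n/d+N/T$ parameters. A set with such a short description can avoid all cheap edges only if it is small.

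\subsection{From the dual problem to the theorems}

We then test $w$ against a nearly optimal relaxed matching, and obtain the following.

\begin{prop}\label{upper}
For every $\eps>0$, whp $\tM\le(b+\eps)n$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{graphon}, assuming Propositions \ref{relaxed}--\ref{upper}]
On the event of Proposition \ref{UI} we have $M_\lambda\le\tM\le Cn<\omega n$. Hence $b<\infty$. Also, on this event an optimal matching for $\tl$ uses no truncated edge, so $M'=\tM$. Since $M'\ge M_\lambda$, Propositions \ref{relaxed} and \ref{upper} give $M'/n\to b$ in probability. If $\nu$ has infinite mean, then $M=M'$.

If $\nu$ has finite mean, then always $M'\le Cd^{1/q}n$. The exceptional event therefore contributes $O(n/d)$ to $\E M'$, and $\E M'/n\to b$. The optimum is a concave function of the costs and $\E[\ell_e\mid\ell']=\ell'_e$, so $\E M\le\E M'$. From $M\ge M_\lambda$ we get $\E(b-M/n)_+\to0$. Hence $M/n\to b$ in $L^1$.

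In the regular case $b$ depends only on $q$, and taking $G=K_{d,d}$ identifies it as $\beta(q)/2$. In the dense case the limit in Theorem \ref{graphon} is $a^{-1/q}b$. It does not depend on $a$, because $a$ may be decreased without changing the graphs. If $W$ has constant degree $\delta$, the local limit has offspring law $\mathrm{Poi}(\delta\lambda^q/a)$. Multiplying its costs by $(\delta/a)^{1/q}$ turns it into $\mathcal T^q_{\lambda'}$ with $\lambda'=(\delta/a)^{1/q}\lambda$. Thus $(\delta/a)^{1/q}b=\beta(q)/2$.
\end{proof}

\section{Proof of main theorem}

\subsection{Tree functions}

A \emph{tree function} on a finite set $X$ is a function $\tau(i,j)=y_i+y_j+\sep(i,j)$ on $X^2$, where the $y_i$ are any reals and $\sep$ comes from any positively weighted laminar family on $X$. Given a map $\sigma:V\to X$, a \emph{$\sigma$-threshold set} is a set of the form
\[
\{uv\in E:\tau(\sigma(u),\sigma(v))>t\},
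\]
where $\tau$ is a tree function and $t$ is real.

\begin{lemma}\label{count}
If $|X|\le k$, the $\sigma$-threshold sets have at most $(C(1+s/k))^{3k}$ different intersections with any given set of $s$ edges.
\end{lemma}

\begin{proof}
We represent $\tau$ by polynomials, using the familiar fact that a tree is a degenerate hyperbolic plane. Let $g(i,j)=\sum_{S\ni i,j}z_S$ and $h(S)=\sum_{S'\supsetneq S}z_{S'}$, so that $\sep(i,j)=g(i,i)+g(j,j)-2g(i,j)$. Choose distinct positive numbers $\gamma_S$. Choose $t'>t$ such that $\tau$ takes no value in $(t,t']$. For large $\xi$ put
\[
\alpha_i=e^{\xi(y_i+g(i,i)-t'/2)},\qquad\zeta_i=\sum_{S\ni i}\gamma_Se^{-\xi h(S)},\qquad\eta_i=e^{-\xi g(i,i)}.
\]
Suppose some set separates $i$ from $j$. The one or two maximal such sets have $h(S)=g(i,j)$, and all others have larger $h(S)$. Hence $|\zeta_i-\zeta_j|\asymp e^{-\xi g(i,j)}$ as $\xi\to\infty$, while $\eta_i,\eta_j\le e^{-\xi g(i,j)}$. If no set separates $i$ from $j$, then $\zeta_i=\zeta_j$ and $\eta_i=\eta_j=e^{-\xi g(i,j)}$. In both cases
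\[
P_{ij}:=\alpha_i\alpha_j\big((\zeta_i-\zeta_j)^2+\eta_i^2+\eta_j^2\big)\asymp e^{\xi(\tau(i,j)-t')}.
\]
For large $\xi$, therefore, $P_{ij}-1$ is positive if $\tau(i,j)>t$ and negative otherwise.

Each intersection is thus determined by a strict sign pattern of $s$ fixed polynomials of degree $4$ in $3k$ variables. By Warren's theorem \cite{warren}, $s\ge l$ real polynomials of degree at most $D$ in $l$ variables have at most $(4eDs/l)^l$ strict sign patterns. For $s<3k$, the trivial bound $2^s$ suffices.
\end{proof}

For $T\ge1$ and $k>0$ put
\[
\theta=\min(T^q,d),\qquad\psi_T(k)=\frac k\theta\log\Big(2+\frac{\theta n}k\Big).
\]
The function $\psi_T$ is increasing and subadditive. The next lemma is the double sampling argument for $\eps$-nets, due to Vapnik and Chervonenkis and to Haussler and Welzl \cite{HW}.

\begin{lemma}\label{net}
Let $T\ge1$, and let $k$ be an integer with $\log d\le k\le n$. Let $\Sigma$ be a fixed family of at most $(en/k)^{2k}$ maps from $V$ to sets of size at most $4k$. With probability at least $1-e^{-(2+1/q)k}$, every $\sigma$-threshold set $A$, $\sigma\in\Sigma$, that contains no edge with $\tl_e\le T$ satisfies $p(A)\le C\psi_T(k)$.
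\end{lemma}

\begin{proof}
By \eqref{lower}, we may take $\{e:\tl_e\le T\}$ to contain a random set $R$ that includes each edge $e$ independently with probability $c_0\theta p_e$. Let $R'$ be an independent copy of $R$, and let $j\ge8$. Suppose some threshold set $A$ misses $R$ and has $c_0\theta p(A)\ge j$. Given $R$, Chebyshev's inequality shows that $|A\cap R'|\ge j/2$ with probability at least $1/2$.

Now condition on $R\cup R'$ and $R\cap R'$ instead. Each edge of $R\triangle R'$ lies in $R$ independently with probability $1/2$. So a fixed subset of $R\cup R'$ with at least $j/2$ edges misses $R$ with probability at most $2^{-j/2}$. Let $s=|R\cup R'|$. By Lemma \ref{count}, the probability that such an $A$ exists is at most
\[
2\cdot2^{-j/2}\,(en/k)^{2k}\;\E\big(C(1+s/k)\big)^{12k}.
\]
Here $s$ is a sum of independent indicators with mean at most $\mu:=\theta n$, and $\mu\ge k$. We have $1+s/k\le(1+\mu/k)e^{s/\mu}$ and $\E e^{12ks/\mu}\le e^{Ck}$. The probability is therefore at most $2^{-j/2}(2+\theta n/k)^{Ck}$. Take $j$ to be a large constant times $k\log(2+\theta n/k)$.
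\end{proof}

\subsection{Centres and small cuts}

To reduce the number of parameters, we attach each vertex to a neighbour in a small set of centres. Put $m=\lceil20n\log d/d\rceil$, so that $\log d\le m\le n$.

\begin{lemma}\label{centres}
There is a random map $\pi:V\to V$, independent of the costs, such that $\Pr(\pi(v)=u)=p_{uv}$ for all $uv\in E$ and $\Pr(|\pi(V)|>m)\le1/10$. In particular, for every function $f$ on $E$,
\begin{equation}\label{sample}
\E_\pi\sum_vf(v\pi(v))=2\ip f.
\end{equation}
\end{lemma}

\begin{proof}
Take independent $\exp(1)$ variables $\xi_u$, and let $\pi(v)$ be the neighbour $u$ that minimizes $\xi_u/p_{uv}$. This gives the required marginals. The minimum $\mu_v$ is an $\exp(1)$ variable, and $\xi_{\pi(v)}\le\mu_v/d$. Hence
\[
|\pi(V)|\le\#\{u:\xi_u\le(\log d)/d\}+\#\{v:\mu_v>\log d\}.
\]
The right side has mean at most $n(\log d+1)/d\le m/10$.
\end{proof}

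The last inequality in \eqref{apriori} says nothing about $z_S$ when $p(\partial S)$ is close to $1$. However, there are few such sets.

\begin{lemma}\label{laminar}
Let $K$ be a positive integer. A laminar family of sets satisfying $|S|>d/2$ and $p(\partial S)\le K$ has at most $30Kn/d$ members.
\end{lemma}

\begin{proof}
Under inclusion the family is a forest with at most $2n/d$ leaves, and so with at most $2n/d$ nodes that have two or more children. Split it into at most $4n/d$ chains, each starting at a leaf or branching node and continuing upwards through nodes with exactly one child. The differences between consecutive members of the chains are non-empty and pairwise disjoint.

Let $j=4K+1$. If $S\subset S'$ are $j$ steps apart in a chain, then $D=S'\setminus S$ has $|D|>4K$ and $p(\partial D)\le2K$. By \eqref{smallsets}, $|D|>d/2$. A chain with $i$ members yields at least $i/j-1$ disjoint sets $D$ of this kind, and there is room for at most $2n/d$ in total. So the family has at most $6jn/d$ members.
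\end{proof}

\subsection{The dual solution is uniformly integrable}

\begin{proof}[Proof of Proposition \ref{UI}]
Let $T$ range over the powers of $2$ in $[1,\Lambda]$. We use the following observation twice. Suppose the conclusion of Lemma \ref{net} holds for $T$, $k$ and $\Sigma$. Suppose also that some $\sigma\in\Sigma$ and some tree function $\tau$ satisfy
\begin{equation}\label{approx}
|\tau(\sigma(u),\sigma(v))-w_{uv}|\le2T\qquad(uv\in E).
\end{equation}
The threshold set of $\tau$ at level $3T$ then contains $\{w>5T\}$, and all its edges have $\tl_e\ge w_e>T$. Hence
\begin{equation}\label{tail}
p\{w>5T\}\le C\psi_T(k).
\end{equation}

\emph{Step 1: approximation by centres.}
Given $\pi$ with $|\pi(V)|\le m$ and a set $B\subseteq V$, define a map $\sigma_B$ from $V$ to the disjoint union $\pi(V)\sqcup B$. It sends $v\in B$ to itself in the second part, and every other $v$ to $\pi(v)$ in the first part. For $m\le k\le n$, Lemma \ref{net} applies to $\Sigma_k=\{\sigma_B:|B|\le k\}$.

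Sum the failure probabilities over $T$ and $k$, and apply Markov's inequality. For all costs outside an event of probability $O(d^{-1-1/q})$, the $\pi$-probability that $|\pi(V)|\le m$ but the conclusion fails for some $T$ and $k$ is at most $1/10$. Fix such costs.

Call $S\in\cL$ \emph{narrow} if $p(\partial S)\le2$. By \eqref{smallsets}, narrow sets have more than $d/2$ vertices. By Lemma \ref{laminar}, the set $E^*$ of edges leaving some narrow set has $p(E^*)\le Cn/d$. The other sets satisfy $\sum z_Sp(\partial S)\le2N$, by \eqref{apriori}. Put
\[
r(uv)=|y_u+y_v|+\sep(u,v)\le|w_{uv}|+2\sep(u,v).
\]
Then $\sum_{e\notin E^*}p_er(e)\le6N$. By \eqref{sample} and Markov's inequality, we can choose $\pi$ such that $|\pi(V)|\le m$, all the conclusions of Lemma \ref{net} hold, and
\[
\#\{v:v\pi(v)\in E^*\}\le Cn/d,\qquad\sum_{v:\,v\pi(v)\notin E^*}r(v\pi(v))\le CN.
\]
For each $T$, the set $B=\{v:r(v\pi(v))>T\}$ then has size at most $C(m+N/T)$.

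Define a tree function on $\pi(V)\sqcup B$ by keeping the pseudometric $\sep$, with the values $-y_u$ on the first part and $y_u$ on the second. Replacing an endpoint $v\notin B$ by $\pi(v)$ changes the value on an edge by at most $r(v\pi(v))\le T$. So \eqref{approx} holds for $\sigma_B$. Apply \eqref{tail} with $k=\min(n,\lceil C(m+N/T)\rceil)$. Since $N\ge n$, subadditivity of $\psi_T$ gives
\begin{equation}\label{tail1}
p\{w>5T\}\le C\Big(T^{-q}+\frac1d\Big)\Big(m\log d+\frac NT\log(2T)\Big).
\end{equation}

\emph{Step 2: large $T$ in case (ii).}
Here $\cL=\emptyset$ and $\alpha\le1$. By the theorem of Tutte and Nash-Williams, a $2j$-edge-connected graph has $j$ edge-disjoint spanning trees \cite[Chapter 51]{schrijver}. Fix $\lceil d^\alpha/3\rceil$ such trees in $G$. Let $\Sigma'_k$ consist of the maps obtained by choosing one tree, deleting at most $k$ of its edges, and sending each vertex to the pair formed by its component and its side of the bipartition. There are at most $d(en/k)^k$ such maps. So, outside another event of probability $O(d^{-1-1/q})$, the conclusion of Lemma \ref{net} holds for $\Sigma'_k$, for all $T$ and all $\log d\le k\le n$.

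Since $\sum_e|w_e|\le2dN$, one of the trees has total $|w|$-weight at most $6d^{1-\alpha}N$. Let $h=y$ on one side and $h=-y$ on the other, so that $|h_u-h_v|=|w_{uv}|$ on edges. Cut the real line into intervals of length $T$, with a uniformly random offset. For some offset, at most $6d^{1-\alpha}N/T$ edges of the tree have the $h$-values of their ends in different intervals. Delete these edges. Then $y$ varies by at most $T$ on each class of the resulting map, so \eqref{approx} can be satisfied.

Apply \eqref{tail} with $k=\min(n,\lceil6d^{1-\alpha}N\log^2d/T\rceil)$. This is at least $\log d$, because $T\le n\log d$. As $T\le Cd^{1/q}$, we have $\theta\ge T^q/C$, and therefore
\[
p\{w>5T\}\le CNd^{1-\alpha}T^{-1-q}\log^3d.
\]
The choice of $\alpha$ now gives
\begin{equation}\label{tail2}
\sum_{T>\Lambda_0}T\,p\{w>5T\}\le CNd^{1-2q-\alpha(1-q)}\log^3d=o(N).
\end{equation}
In the other cases the sum on the left is empty.

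\emph{Step 3: summation.}
Let $T_0\ge1$ be a power of $2$. Since $w\le\Lambda$, \eqref{tail1} and \eqref{tail2} give
\begin{align*}
\ip{(w-5T_0)_+}&\le\sum_{T\ge T_0}5T\,p\{w>5T\}\\
&\le Cm\log d\,\Big(\Lambda_0^{1-q}+\frac{\Lambda_0}d+\log d\Big)+CN\Big(T_0^{-q/2}+\frac{\log^2d}d\Big)+o(N).
\end{align*}
By \eqref{range}, this is at most $(CT_0^{-q/2}+o(1))N$. Taking $T_0$ to be a large constant, we get $\ip{w_+}\le5T_0n/2+N/2$, and hence $N\le Cn$. Substituting this back proves the proposition.
\end{proof}

\subsection{Removing the odd sets}

Work on the event of Proposition \ref{UI}. Put $\phi(\eps)=C\inf_{T\ge1}(\eps T+T^{-q/2})$, which tends to $0$ with $\eps$. For a suitable $C$,
\begin{equation}\label{modulus}
p(A)\le\eps n\quad\Longrightarrow\quad\sum_{e\in A}p_e(w_e)_+\le(\phi(\eps)+o(1))n.
\end{equation}

\begin{lemma}\label{potential}
There are reals $x_v$, a number $Z$, and a set $E_1\subseteq E$ with $p(E_1)=o(n)$, such that $x(uv):=x_u+x_v$ has the following properties.
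\begin{compactenum}[(a)]
\item $\sum_{e\in H}x(e)_+\le\tl(H)+Z$ for every matching $H$.
\item $\sum_{e\notin E_1}p_e|x(e)|\le Cn$.
\item If $E_0\subseteq E\setminus E_1$ and $p(E\setminus E_0)\le\eps n$, then
\[
\tM+Z\le\sum_{e\in E_0}p_ex(e)+(\phi(\eps)+o(1))n.
\]
\end{compactenum}
\end{lemma}

\begin{proof}
Let $K=\lfloor d^{1/3}\rfloor$. Split $\cL$ into three families: $\cL_1$ contains the sets with $|S|\le2K$, $\cL_2$ the remaining sets with $p(\partial S)\le K$, and $\cL_3$ all the others. Write $\sep_i$ for the contribution of $\cL_i$ to $\sep$. Define
\[
x_v=y_v+\sum_{S\in\cL_1,\,S\ni v}z_S,\qquad Z=\sum_{S\in\cL_1}(|S|-1)z_S,\qquad E_1=\bigcup_{S\in\cL_2}\partial S.
\]
Sets in $\cL_2$ have more than $d/2$ vertices, by \eqref{smallsets}. So Lemma \ref{laminar} gives $p(E_1)\le30K^2n/d=o(n)$.

Let $I(e)$ be twice the sum of $z_S$ over the sets $S\in\cL_1$ that contain both ends of $e$. Then
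\begin{equation}\label{wprime}
w':=x+\sep_2=w-\sep_3+I.
\end{equation}
In particular $x(e)_+\le\tl_e+I(e)$. A matching has at most $(|S|-1)/2$ edges inside an odd set $S$, which proves (a).

No set in $\cL_1$ is narrow. So \eqref{apriori} gives
\[
\ip I\le\frac{4K^2}d\sum_{\cL_1}z_S\le\frac{4K^2N}d=o(n),\qquad\ip{\sep_3}\le2N,\qquad\sum_{\cL_3}z_S\le\frac N{K-1}=o(n).
\]
As $w'=x$ outside $E_1$, (b) follows from \eqref{wprime}. Finally,
\[
\tM+Z=\sum_vx_v+\sum_{\cL_2}z_S+\sum_{\cL_3}z_S\le\ip{w'}+o(n).
\]
Use $w'=x$ on $E_0$, and $w'\le w_++I$ together with \eqref{modulus} on $E\setminus E_0$. This proves (c).
\end{proof}

The negative part of $x$ need not be uniformly integrable. We get around this by choosing the truncation level carefully. If $\Phi\ge0$ and $\int_0^\infty\Phi\le Cn$, then
\begin{equation}\label{pigeon}
T\,\Phi(T)\le\eps n\quad\text{for some }T\in[1,T_1],\qquad\text{where }T_1=e^{C/\eps}.
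\end{equation}
Otherwise the integral over $[1,T_1]$ would exceed $Cn$.

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{upper} in the regular case]
Fix $\eps>0$. Let $T_1$ be as in \eqref{pigeon}, with $C$ large enough for its use below. Choose $\lambda\ge1$ with $(2b+1)/\lambda\le\eps/T_1$, and take $H$ from Proposition \ref{relaxed}(b). Whp $\ell(H)\le(b+\eps)n$.

Let $\pi$ be independent of the costs and of $H$. Let $D$ be the maximum of $\big||H\cap A|-p(A)\big|$ over all $\pi$-threshold sets $A$, where $\pi$ is viewed as a map onto $\pi(V)$. If $|\pi(V)|\le m$, then by Lemma \ref{count} there are only $e^{O(m\log d)}=e^{o(n)}$ such sets. So $D\le\eps n/T_1$ whp, uniformly over such $\pi$.

Put $\rho_v=x_v+x_{\pi(v)}$. By \eqref{sample}, Lemma \ref{potential}(b) and Markov's inequality, whp there is a choice of $\pi$ for which
\[
D\le\eps n/T_1,\qquad\#\{v:v\pi(v)\in E_1\}=o(n),\qquad\sum_{v:\,v\pi(v)\notin E_1}|\rho_v|\le Cn.
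\]
Fix such a $\pi$. With $g(uv)=-x_{\pi(u)}-x_{\pi(v)}$ we have
\[
x(uv)=g(uv)+\rho_u+\rho_v.
\]
The sets $\{g>t\}$, $\{-g>t\}$ and $E$ are all $\pi$-threshold sets. In particular $|U(H)|=2(p(E)-|H|)\le2D$.

Choose $T$ by applying \eqref{pigeon} to
\[
\Phi(T)=\#\{v:v\pi(v)\notin E_1,\ |\rho_v|>T\}+p\{e\notin E_1:|x(e)|>T\}.
\]
Let $B=\{v:|\rho_v|>T\}$ and $A=\{e:|g(e)|>3T\}$. Let $E_0$ consist of the edges outside $E_1\cup A$ that do not meet $B$. An edge of $A$ that does not meet $B$ has $|x(e)|>T$. Hence each of $|B|$, $p(A)$ and $p(E\setminus E_0)$ is at most $\Phi(T)+o(n)\le2\eps n/T$.

Obtain $\bar g$ and $\bar\rho$ by setting $g$ to zero on $A$ and $\rho$ to zero on $B$. Put $f(uv)=\bar g(uv)+\bar\rho_u+\bar\rho_v$. Then $|f|\le5T$, and $f=x$ on the edges outside $A$ that do not meet $B$. Therefore
\begin{align*}
\sum_{e\in E_0}p_ex(e)&\le\ip f+10\eps n,\\
\sum_{e\in H}f(e)&\le\sum_{e\in H}x(e)_++5T\big(p(A)+2D+|B|\big)\le\sum_{e\in H}x(e)_++30\eps n.
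\end{align*}

It remains to compare the two averages of $f$. We have $\bar g_+=\int_0^{3T}(\mathbf 1_{g>t}-\mathbf 1_{g>3T})\,dt$, and similarly for $\bar g_-$. So the sums of $\bar g$ against $p$ and over $H$ differ by at most $12TD$. The corresponding sums of $\bar\rho_u+\bar\rho_v$ differ by exactly $\sum_{v\in U(H)}\bar\rho_v$, which is at most $2TD$. Thus
\[
\ip f\le\sum_{e\in H}f(e)+14\eps n.
\]
Combining the last three inequalities with Lemma \ref{potential}(a) and (c), we obtain
\[
\tM\le\ell(H)+(54\eps+\phi(2\eps)+o(1))n.
\]
Since $\eps$ is arbitrary, this proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper} in the dense case]
Here we compress $x$ into a bounded potential. Apply \eqref{pigeon} to $\Phi(T)=p\{e\notin E_1:|x(e)|>T\}$. The set $E_T=\{e\notin E_1:|x(e)|\le T\}$ then has $p(E\setminus E_T)\le2\eps n/T$. Let $V_0=\{v:p(\partial v\cap E_T)\ge1/2\}$, and let $E_0$ consist of the edges of $E_T$ that meet $V_0$. Then $|V\setminus V_0|\le8\eps n/T$ and $p(E\setminus E_0)\le10\eps n/T$.

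For each $v\in V_0$, at least $d/2$ vertices $u$ have $|x_u+x_v|\le T$. So a subset of $\{x_v:v\in V_0\}$ with pairwise distances greater than $2T$ has at most $2n/d=2/a$ points. Let $J$ be the set of reals within distance $T$ of $\{\pm x_v:v\in V_0\}$. Taking a maximal separated subset shows that $J$ has length at most $24T/a$.

The function $\chi(t)=\int_0^t\mathbf 1_J$ is odd, and $|\chi|\le12T/a$. Moreover
\[
\chi(x_u)+\chi(x_v)=\int_{-x_u}^{x_v}\mathbf 1_J
\]
is always at most $x(uv)_+$, and it equals $x(uv)$ on $E_0$. Let $\lambda=24T_1/a$, and let $H\subseteq G_\lambda$ attain $M_\lambda$. By Lemma \ref{potential}(a),
\[
\sum_{e\in E_0}p_ex(e)-\frac{240\eps n}a\le\sum_v\chi(x_v)\le\sum_{e\in H}x(e)_++\frac\lambda2|U(H)|\le M_\lambda+Z.
\]
Lemma \ref{potential}(c) now gives $\tM\le M_\lambda+(240\eps/a+\phi(10\eps)+o(1))n$. Since $M_\lambda/n\to b_\lambda\le b$, the claim follows.
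\end{proof}

\subsection{The relaxed problem is local}\label{deferred}

We now give the deferred proof. The local algorithm is a variant of that of Nguyen and Onak \cite{NO}, and the local limit in the dense case is that of \cite{BBCR}.

\begin{proof}[Proof of Proposition \ref{relaxed}]
\emph{Local limits.}
Let $G$ be $d$-regular, and explore $G_\lambda$ breadth first from any vertex. While boundedly many vertices have been found, each of them has $d-O(1)$ edges to new vertices, and the probability of closing a cycle is $O(1/d)$. So the local limit is $\mathcal T^q_\lambda$. In the same way, given its rounded cost, the neighbourhood of an edge of $G_\lambda$ converges to two independent copies of $\mathcal T^q_\lambda$ joined by that edge. This convergence is uniform over edges.

In the dense case put $\kappa=\lambda^q/a$. Let $F$ be a rooted tree with $j$ vertices and height at most $r$. The $r$-ball around a uniform vertex of $G_\lambda$ is isomorphic to $F$ with probability
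\[
\frac{\kappa^{j-1}}{|\mathrm{Aut}\,F|\,n^j}\sum_f\prod_ie^{-\kappa\deg(f(i))/n}+o(1).
\]
The sum is over homomorphisms $f:F\to G$, and the product is over the vertices $i$ of depth less than $r$. Approximating $e^{-\kappa t}$ by polynomials on $[0,1]$ reduces this to homomorphism densities of trees, which converge. The limit is the corresponding probability for the branching process whose root has a uniform type in $[0,1]$, and in which a vertex of type $x$ has children according to a Poisson process of intensity $\kappa W(x,y)\,dy$. Given the edge set of $G_\lambda$, the costs are independent, with limiting distribution function $(t/\lambda)^q$.

\emph{A local algorithm.}
Fix large integers $R$ and $\Delta$. Round the costs in $G_\lambda$ up to multiples of $\lambda/R$, and let $\hat c_\lambda$ be the resulting relaxed cost. Obtain $\Gamma$ from $G_\lambda$ by deleting all edges at vertices of degree greater than $\Delta$. The expected number of such vertices is $O(n/\Delta)$. So the minimum $\hat M$ of $\hat c_\lambda$ over matchings of $\Gamma$ satisfies
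\[
M_\lambda\le\hat M,\qquad\E\hat M\le\E M_\lambda+O(n/R+n/\Delta),
\]
where the implied constant depends on $\lambda$.

Label each vertex with a sequence of independent uniform variables, and start from $H_0=\emptyset$. In round $i$, a vertex is \emph{active} if its $i$th variable is the smallest within distance $8R$ in $\Gamma$. Each vertex is active with probability at least $\eta_0=(\Delta+1)^{-8R}$, independently of the earlier rounds. The balls of radius $4R$ around active vertices are disjoint. In each such ball, change the edges of the matching that lie inside the ball so as to minimize $\hat c_\lambda$. Break ties by ordering the vertices according to their first variables. Call the result $H_i$.

Let $H^*$ attain $\hat M$. Along each path or cycle of $H_i\triangle H^*$, delete every $R$th edge of $H^*$. This gives a matching $H^{**}$ with $\hat c_\lambda(H^{**})\le\hat M+\lambda n/R$, such that each component of $H_i\triangle H^{**}$ has at most $4R$ edges. Each component can be switched on its own by any one of its vertices. So the improvements available to the vertices sum to at least
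\[
g_i:=\hat c_\lambda(H_i)-\hat M-\lambda n/R.
\]
Hence $\E g_{i+1}\le(1-\eta_0)\E g_i$. Given $\eta>0$, we can therefore choose $R$, $\Delta$ and a fixed number of rounds such that the final matching $H$ satisfies
\begin{equation}\label{alg}
\E M_\lambda\le\E c_\lambda(H)\le\E\hat c_\lambda(H)\le\E M_\lambda+\eta n.
\end{equation}
Whether an edge belongs to $H$ is determined by a labelled neighbourhood of bounded radius. So $\E\hat c_\lambda(H)/n$ converges to a number determined by the local limit. As $\eta$ is arbitrary, so does $\E M_\lambda/n$.

\emph{Concentration.}
Let $Y$ be $M_\lambda$, $\ell(H)$ or $|H\cap A|$. It is a function of the independent labels and edge states, where the state of an edge records whether it is in $G_\lambda$ and, if so, its cost. Changing one of these variables changes $Y$ by $O(1)$. For $H$, this holds because $\Gamma$ has bounded degree and only $O(\Delta)$ of its edges are affected.

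Each of the $O(nd)$ edges is present with probability $O(1/d)$. So the Doob martingale of $Y$ has increments bounded by some $L=O(1)$, and total conditional variance at most some $v=O(n)$. Freedman's inequality \cite{freedman} gives $\Pr(|Y-\E Y|\ge t)\le2\exp(-t^2/(2v+2Lt))$. This is $e^{-\Omega(n)}$ when $t$ is a fixed multiple of $n$, which completes the proof of (a).

For (b), take $\eta=1/(4\lambda)$ in \eqref{alg}. Then $\E c_\lambda(H)\le(b_\lambda+1/(2\lambda))n$ for large $d$. This gives the bound on $\ell(H)$, and also $\E|U(H)|\le(2b_\lambda+1)n/\lambda$. By the uniform local convergence around edges, $d\,\Pr(e\in H)$ tends to a constant $\varrho$, uniformly in $e$. Since $\E|U(H)|=(1-\varrho+o(1))n$, we have $0\le1-\varrho\le(2b_\lambda+1)/\lambda$. Hence
\[
\big|\E|H\cap A|-p(A)\big|\le\Big(\frac{2b_\lambda+1}{2\lambda}+o(1)\Big)n,
\]
and (b) follows from concentration.
\end{proof}

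\section{Counterexamples}

The graphs for parts (a) and (c) were introduced by Goel, Kapralov and Khanna \cite{GKK}, to show that random sampling can destroy all perfect matchings of a regular bipartite graph.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d=kt$ with $k\ge2$. A \emph{block} is $K_{d,d}$ minus a matching of size $t$. Call the ends of the removed edges \emph{deficient}. Form $k$ chains of $L$ blocks each, matching the deficient left vertices of each block to the deficient right vertices of the next. Add a left vertex joined to the deficient right vertices of all first blocks, and a right vertex joined to the deficient left vertices of all last blocks.

The result is a $d$-regular bipartite graph with $n=2kLd+2$. Each chain has $L+1$ \emph{links} of $t$ edges. Fewer than $t$ edges can neither disconnect a block nor destroy a link, so the graph is $t$-edge-connected. Blocks are balanced, so every perfect matching uses an edge from each link of some chain. Its other edges leave $2(L+1)=o(n)$ vertices uncovered, and so cost at least $M_\lambda-o(n)$ for each fixed $\lambda$. By Proposition \ref{relaxed}(a), it suffices to show that whp the cheapest edges in the links of every chain have total rescaled cost $\Omega(n)$.

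(a) Take $k\to\infty$, $t=\lceil k^{1/q-2}\rceil$ and $L=\lceil16\log k\rceil$. Then $d\asymp k^{1/q-1}$ and $n\asymp Lk^{1/q}$, which gives the stated degree and connectivity. For a small constant $c_1>0$, a link has no edge of rescaled cost below $c_1(d/t)^{1/q}=c_1k^{1/q}$ with probability at least $3/4$. By Hoeffding's inequality, this holds for at least half the links of a given chain with probability at least $1-k^{-2}$. So whp every chain costs $\Omega(Lk^{1/q})=\Omega(n)$.

(c) Take $t=1$ and $k=d$. If the mean is infinite, the law of large numbers lets us choose $L=L(d)$ so large that whp every chain has original cost at least $3d^2L\ge n$. Under the stronger tail assumption, take $L=\lceil\log^3d\rceil$. Then a given chain has no edge of original cost above $n$ with probability at most $e^{-L/\log n}=o(1/d)$.

(b) Let $J$ be $K_{d,d}$ with sides $\{u_i\}$ and $\{v_i\}$, with the edges $u_1v_1$ and $u_2v_2$ replaced by $u_1u_2$ and $v_1v_2$. It is $d$-edge-connected for $d\ge4$. To \emph{expand} a vertex along an incident edge $e$, replace the vertex by a copy of $J-v_1$. Attach its $d$ edges to the $d$ former neighbours of $v_1$, one each, with $e$ going to $v_2$. This preserves regularity and even order. It also preserves $d$-edge-connectivity: a cut that does not cross the new vertex set $X$ comes from one of the two graphs, and a cut $S$ that does cross it satisfies $|\partial S|+d\ge|\partial(S\cap X)|+|\partial(S\cup X)|\ge2d$.

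Start with $K_{d,d}$, fix a vertex $o$, and expand each neighbour of $o$ along its edge to $o$. In each new copy, expand $u_1$ along $u_1u_2$, and continue to depth $L=\lceil16\log d\rceil$. The result is a $d$-edge-connected $d$-graph with $n\asymp d^2L$.

The $d$ neighbours of $o$ have become pairwise non-adjacent odd sets, and only $d$ vertices lie outside them. So a perfect matching has exactly one edge leaving each of these sets. For one of them, this is the edge from $o$ to $v_2$. In that copy, the vertices $u_2,\dots,u_d$ and the odd set replacing $u_1$ need at least $d$ ends of matching edges, while $v_3,\dots,v_d$ supply only $d-2$. So the edge that was $u_1u_2$ is used, and it is the only matching edge leaving the set that replaced $u_1$.

By induction, the matching contains all $L+1$ edges of one of $d$ fixed chains. As in (a), whp each chain has rescaled cost $\Omega(Ld^{1/q})$, which is $\Omega(n)$ for $q\le1/2$.

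(d) Take $r$ edge-disjoint perfect matchings of $K_n$, and a set $S$ of $\lceil n(r/n)^{1/(2q)}\rceil=o(n)$ vertices. Delete all edges that meet $S$ and lie in none of these matchings. The resulting graphs converge to $W\equiv1$, and each vertex of $S$ has degree $r$. Given $\eps>0$, there is $c_\eps>0$ such that each vertex of $S$ has an edge of original cost below $c_\eps r^{-1/q}$ with probability at most $\eps$. With probability at least $1-2\eps$, at least half the vertices of $S$ have no such edge. In that case
\[
M(G_n[\nu])\ge\tfrac14c_\eps|S|\,r^{-1/q}\ge\tfrac14c_\eps\,(n/r)^{1/(2q)}\,n^{1-1/q}.\qedhere
\]
\end{proof}

\end{document}
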